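\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\newcommand{\NP}{{\sf NP}}
\renewcommand{\P}{{\sf P}}
\newcommand{\cn}{\textsc{Colouring}\xspace}
\newcommand{\bull}{\mathrm{bull}}
\newcommand{\net}{\mathrm{net}}
\newcommand{\e}{\hfill{\tiny $\blacksquare$}}

\title{{\bf Colouring Square-Free Graphs\\ without Large Independent Sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that \cn is \NP-complete for $C_4$-free graphs whose vertex set is the union of four cliques, and hence for $(C_4,5P_1)$-free graphs. This strengthens the hardness theorem of Gaspers, Huang and Paulusma, and it determines the complexity of \cn for $(C_4,H)$-free graphs for all but at most $23$ graphs~$H$. More generally, we show that if $H_1$ has five independent vertices, then \cn is \NP-complete for $(H_1,H_2)$-free graphs, except possibly when $H_2$ is an induced subgraph of the join of the bull and a complete graph. We also prove that, unless $\P=\NP$, the best approximation ratio achievable in polynomial time for $(C_4,P_t)$-free graphs tends to infinity with~$t$. Our reductions use a bounded number of cliques whose adjacencies express inequalities between numbers. These inequalities are turned into equalities, by counting for the exact results and by a digraph of large girth for the approximation result.
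\end{abstract}

\section{Introduction}

The \cn problem asks whether the vertices of a given graph can be partitioned into a given number~$k$ of independent sets. A graph is \emph{$(H_1,\dots,H_p)$-free} if none of $H_1,\dots,H_p$ occurs in it as an induced subgraph. Kr\'al', Kratochv\'{\i}l, Tuza and Woeginger~\cite{KKTW01} determined the complexity of \cn when one graph is forbidden, and began the classification for two. That classification is still incomplete; see~\cite{GJPS17} for a survey. We will use the following parts of it. Here $C_s$ and $P_t$ are the cycle on $s$ vertices and the path on $t$ vertices, $+$ denotes disjoint union, and $rG$ consists of $r$ disjoint copies of~$G$.

\begin{theorem}[\cite{KKTW01}]\label{t-known}
\cn is \NP-complete for $(H_1,H_2)$-free graphs in each of the following cases:
\begin{enumerate}[(i),nosep]
\item both $H_1$ and $H_2$ contain a cycle;
\item $H_1=C_s$ with $s\ge 4$, and $H_2$ contains an induced claw $K_{1,3}$;
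\item $H_1=C_s$ with $s\ge 5$, and $H_2$ contains an induced $4P_1$, $2P_1+P_2$ or $2P_2$.
\end{enumerate}
\end{theorem}

For $s\ge5$ this theorem gives hardness for all but finitely many graphs $H_2$. The square $C_4$ is missing from~(iii), and the starting point of this paper is the following result about it.

\begin{theorem}[Gaspers, Huang and Paulusma~\cite{GHP}]\label{t-ghp}
\cn is solvable in polynomial time for $(C_4,P_6)$-free graphs, and is \NP-complete for $(C_4,3P_3,P_3+P_6,2P_5,P_9)$-free graphs.
\end{theorem}

Theorems~\ref{t-known} and~\ref{t-ghp} leave infinitely many classes of $(C_4,H)$-free graphs undecided, among them $H=rP_1$ and $H=rP_2$ for all $r\geq 4$. The authors of~\cite{GHP} note that their hard instances contain $sP_2+P_8$ and $sP_2+P_4+P_5$ for every~$s$, so that further progress requires another construction. The case $(C_4,4P_1)$ has received particular attention since the work of Lozin and Malyshev~\cite{LM17}; see Robin and Talon~\cite{RT26} for a recent account. We are not aware of a published hardness result for $(C_4,rP_1)$-free graphs for any value of~$r$.

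\subsection*{Our Main Results}

We first show that bounding the independence number $\alpha$ does not make square-free graphs easy to colour.

\begin{theorem}\label{t-four}
\cn is \NP-complete for $C_4$-free graphs whose vertex set is the union of four cliques. In particular, it is \NP-complete for $(C_4,5P_1)$-free graphs.
\end{theorem}

Each of the graphs $3P_3$, $P_3+P_6$, $2P_5$ and $P_9$ contains an induced $5P_1$, so Theorem~\ref{t-four} implies the second half of Theorem~\ref{t-ghp}. It also leaves only finitely many graphs $H$ to be considered for $(C_4,H)$-free graphs. We list them in Section~\ref{s-con}.

A second reduction lets us pass from $C_4$ to arbitrary graphs. We write $G\vee G'$ for the join of $G$ and $G'$. The \emph{bull} is a triangle with pendant edges at two of its vertices.

\begin{theorem}\label{t-pairs}
Let $H_1$ and $H_2$ be graphs.
\begin{enumerate}[(a),nosep]
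\item If $\alpha(H_1)\ge5$ and $H_2$ is not an induced subgraph of $\bull\vee K_n$ for any~$n$, then \cn is \NP-complete for $(H_1,H_2)$-free graphs.
\item There is a finite set $\mathcal B$ of graphs with the following property. If $\alpha(H_1)\ge4$ and the graph obtained from $H_2$ by deleting its universal vertices is not in $\mathcal B$, then \cn is \NP-complete for $(H_1,H_2)$-free graphs.
\end{enumerate}
\end{theorem}

Dabrowski and Paulusma~\cite{DP18} proved that only finitely many pairs of \emph{connected} graphs remain open when neither graph is $K_{1,3}$ or $P_5$. Theorem~\ref{t-pairs} needs no connectivity assumption. For instance, it shows that if both graphs have at least nine vertices, then the problem is hard unless one is a forest and the other is an induced subgraph of some $\bull\vee K_n$ (Corollary~\ref{c-large}).

Our last result concerns approximation. Before the exact algorithm of~\cite{GHP}, Gaspers and Huang~\cite{GH19} gave a $3/2$-approximation for colouring $(C_4,P_6)$-free graphs. We show that no constant ratio works for all path lengths, even if all short holes are forbidden.

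\begin{theorem}\label{t-approx}
For every $\rho\ge1$ and every $s\ge4$ there is an integer $r$ such that, unless $\P=\NP$, no polynomial-time algorithm colours every $(C_4,\dots,C_s,rP_1)$-free graph $G$ with at most $\rho\,\chi(G)$ colours. In particular, the same holds for $(C_4,P_{2r-1})$-free graphs.
\end{theorem}

The number $r$ must grow with $\rho$, because the greedy set cover algorithm achieves ratio $1+\ln r$ on $rP_1$-free graphs~\cite{Lo75}.

\medskip\noindent
{\bf Remark.} All results of this paper are hardness results. We do not settle the three individual cases $(C_4,P_7)$, $(C_4,P_8)$ and $(C_4,4P_1)$ left in~\cite{GHP}, and so we fall short of a full dichotomy.

\subsection*{Our Methodology}

Two cliques induce a $C_4$-free graph exactly when their vertices can be given numbers so that adjacency between the cliques is a comparison of numbers. A colour class meeting both cliques then satisfies an inequality. Thus one pair of cliques carries very little information, but a clique may use unrelated numberings towards different neighbouring cliques. If the neighbouring pairs form a graph of girth at least five, no square arises. We describe this setting in Section~\ref{s-systems}. Cyclic arrangements of such cliques have been studied as rings~\cite{MPV21} and carousels~\cite{HT24}.

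To encode a hard problem we need equalities instead of inequalities. In Section~\ref{s-hard} we obtain them by making the sum of all the inequalities tight. This counting device is standard for partition problems, and our second reduction is close in spirit to the hardness proof for circular-arc graphs of Garey, Johnson, Miller and Papadimitriou~\cite{GJMP80}. Counting says little once extra colours are available. In Section~\ref{s-approx} we therefore replace each clique by many copies and compare them along a digraph of large girth that has arcs in both directions between any two large sets. Every independent set then satisfies the equalities on all but a few of its vertices. The digraph comes from the method of Erd\H{o}s~\cite{Er59} and Erd\H{o}s and Hajnal~\cite{EH66}, used as in sparse incomparability arguments~\cite{NR89}.

\section{Preliminaries}

Graphs are finite and simple. We write $\overline G$ for the complement of $G$, $L(G)$ for its line graph, $\chi(G)$ for its chromatic number and $\theta(G)=\chi(\overline G)$ for the least number of cliques covering its vertices. A \emph{hole} is an induced cycle of length at least four. A vertex is \emph{universal} if it is adjacent to all other vertices. Two disjoint sets are \emph{complete} to each other if all edges between them are present. A \emph{linear forest} is a disjoint union of paths. We write $[n]=\{1,\dots,n\}$.

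The graph $T_{a,b,c}$ is a triangle with pendant paths of $a$, $b$ and $c$ edges at its three vertices. The class $\mathcal T$ consists of the graphs each of whose components is a path or some $T_{a,b,c}$. The bull is $T_{0,1,1}$ and is isomorphic to its complement. The \emph{net} is $T_{1,1,1}$. Its complement consists of a triangle $t_1t_2t_3$ and an independent set $\{s_1,s_2,s_3\}$, where $s_i$ is adjacent to $t_j$ exactly when $i\ne j$.

A \emph{cycle of length $j\geq2$} in a hypergraph consists of $j$ distinct vertices and $j$ distinct edges such that, in cyclic order, the $i$th edge contains the $i$th and the $(i+1)$st vertex. A \emph{transversal} is a set of vertices meeting every edge, and $\tau$ denotes the least size of one.

\cn belongs to \NP, so only hardness needs proof. We reduce from the following results.

\begin{theorem}[{\cite[Problem SP16]{GJ79}}]\label{t-n3dm}
The following problem is \NP-complete. Given positive integers $x_1,\dots,x_n$, $y_1,\dots,y_n$, $z_1,\dots,z_n$ and $\sigma$, decide whether the $3n$ numbers can be arranged in $n$ triples $(x_i,y_j,z_l)$, each of sum~$\sigma$.
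\end{theorem}

\begin{theorem}[\cite{Co84}]\label{t-triangles}
It is \NP-complete to decide whether the edge set of a tripartite graph, given with its tripartition, can be partitioned into triangles.
\end{theorem}

\begin{theorem}[\cite{CC08}]\label{t-dom}
For every $\rho\ge1$ there is an integer $d$ such that, unless $\P=\NP$, no polynomial-time algorithm finds a dominating set of size at most $\rho$ times the minimum in every graph of maximum degree at most~$d$.
\end{theorem}

\section{Ordered Systems of Cliques}\label{s-systems}

Let $D$ be an orientation of a simple graph; we call its vertices \emph{nodes}. An \emph{ordered system over $D$} consists of pairwise disjoint finite sets $Q_v$, one for each node~$v$, and a function $f_e\colon Q_u\cup Q_v\to\mathbb Z$ for each arc $e$ from $u$ to~$v$. The \emph{graph of the system} has vertex set $\bigcup_vQ_v$ and the following edges:
\begin{itemize}[nosep]
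\item each $Q_v$ is a clique;
\item for each arc $e$ from $u$ to $v$, a vertex $p\in Q_u$ is adjacent to a vertex $q\in Q_v$ if and only if $f_e(p)>f_e(q)$.
\end{itemize}
There are no other edges. Two cliques can be made complete to each other by giving $f_e$ the value $1$ on the first and $0$ on the second.

\begin{lemma}\label{l-system}
Let $G$ be the graph of an ordered system over $D$. Then
\begin{enumerate}[(i),nosep]
\item $\alpha(G)\le|V(D)|$;
\item $G[Q_u\cup Q_v]$ is $C_4$-free for all nodes $u$ and $v$;
\item if $G$ has a hole of length $\ell$, then the underlying graph of $D$ has a cycle of length at most~$\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) is immediate. An induced $C_4$ in $G[Q_u\cup Q_v]$ has two vertices $p,p'\in Q_u$ and two vertices $q,q'\in Q_v$, where $pq$ and $p'q'$ are edges and $pq'$ and $p'q$ are not. So there is an arc $e$, say from $u$ to $v$, and
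\[f_e(p)>f_e(q)\ge f_e(p')>f_e(q')\ge f_e(p),\]
which is impossible. This proves (ii).

A hole meets each clique in at most two vertices, and if it meets it in two, then they are consecutive. Hence the cliques met by the hole appear once each in its cyclic order. By (ii) there are at least three of them, so their nodes form a cycle in the underlying graph of~$D$. This proves (iii).
\end{proof}

\section{The Hardness Results}\label{s-hard}

\subsection{Four Cliques}

\begin{proof}[Proof of Theorem~\ref{t-four}]
Consider an instance of the problem in Theorem~\ref{t-n3dm}, and let
\[A=\{(i,j,l)\in[n]^3: x_i+y_j+z_l=\sigma\},\qquad k=|A|.\]
For $a=(i,j,l)\in A$ put $x(a)=x_i$, $y(a)=y_j$ and $z(a)=z_l$. We may assume that the $3n$ numbers add up to $n\sigma$ and that every $l\in[n]$ is the third coordinate of a member of $A$, as otherwise the answer is no. Then the multiset $\{z(a):a\in A\}$ contains the multiset $\{z_1,\dots,z_n\}$. Let $R$ be their difference, a multiset of size $k-n$.

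We build a graph $G$ from seven disjoint cliques:
\begin{itemize}[nosep]
\item the clique $A$;
\item cliques $X$ and $Y$ of size $n$, whose vertices have the \emph{values} $x_1,\dots,x_n$ and $y_1,\dots,y_n$, respectively;
\item a clique $Z$ of size $k-n$, whose vertices have the members of $R$ as values;
\item cliques $B_X$ and $B_Y$ of size $k-n$, and a clique $B_Z$ of size $n$.
\end{itemize}
Make the pairs $(X,B_X)$, $(Y,B_Y)$, $(Z,B_Z)$, $(B_X,B_Z)$ and $(B_Y,B_Z)$ complete. Join each $a\in A$ to
\begin{itemize}[nosep]
\item the vertices of $X$ with value less than $x(a)$,
\item the vertices of $Y$ with value less than $y(a)$, and
\item the vertices of $Z$ with value greater than $z(a)$.
\end{itemize}
The graph $G$ has $4k$ vertices and can be constructed in polynomial time.

\begin{claim}\label{c-class}
$G$ is $C_4$-free and $V(G)$ is the union of four cliques.
\end{claim}

\noindent{\bf Proof of Claim~\ref{c-class}.}
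The graph $G$ is the graph of an ordered system on seven nodes. The underlying graph of the nodes consists of the three paths
\[A,X,B_X,B_Z;\qquad A,Y,B_Y,B_Z;\qquad A,Z,B_Z.\]
It has girth five, so $G$ is $C_4$-free by Lemma~\ref{l-system}. The four cliques are $A$, $X\cup B_X$, $Y\cup B_Y$ and $Z\cup B_Z$. \e

\begin{claim}\label{c-iff}
$G$ is $k$-colourable if and only if the instance has a solution.
\end{claim}

\noindent{\bf Proof of Claim~\ref{c-iff}.}
Let $S\subseteq A$ be the set of $n$ index triples of a solution. We form one colour class for each $a\in A$. If $a=(i,j,l)\in S$, its class consists of $a$, the $i$th vertex of $X$, the $j$th vertex of $Y$ and one vertex of $B_Z$. If $a\notin S$, its class consists of $a$, one vertex of $B_X$, one vertex of $B_Y$ and one vertex of $Z$ with value $z(a)$. Since $\{z(a):a\in A\setminus S\}=R$ as multisets, these choices can be made so that the classes partition $V(G)$. Every class is independent.

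Conversely, take a $k$-colouring of $G$, and let $\Gamma$ be the set of the $n$ colours on $B_Z$. Each of
\[A,\quad B_X\cup B_Z,\quad B_Y\cup B_Z,\quad X\cup B_X,\quad Y\cup B_Y,\quad Z\cup B_Z\]
is a clique of size $k$ and so uses every colour exactly once. Hence $X$ and $Y$ use exactly the colours in $\Gamma$, and $Z$ uses exactly the other colours. Let $S$ be the set of the $n$ vertices of $A$ whose colour is in $\Gamma$.

For $a\in S$, the vertex of $X$ with the colour of $a$ has value at least $x(a)$, and the vertex of $Y$ with this colour has value at least $y(a)$. For $a\in A\setminus S$, the vertex of $Z$ with the colour of $a$ has value at most $z(a)$. Summing these inequalities, and using the definition of $R$ for the last kind, we get
\[\sum_{a\in S}x(a)\le\sum_{i=1}^n x_i,\qquad \sum_{a\in S}y(a)\le\sum_{j=1}^n y_j,\qquad \sum_{a\in S}z(a)\le\sum_{l=1}^n z_l.\]
The three left-hand sides add up to $n\sigma$, and so do the three right-hand sides. Thus every one of the individual inequalities is an equality. It follows that the multisets of the numbers $x(a)$, $y(a)$ and $z(a)$ with $a\in S$ are $\{x_1,\dots,x_n\}$, $\{y_1,\dots,y_n\}$ and $\{z_1,\dots,z_n\}$, respectively. So the triples $(x(a),y(a),z(a))$ with $a\in S$ form a solution. \e

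\medskip\noindent
The two claims prove the theorem.
\end{proof}

\subsection{A Cycle of Cliques}

\begin{lemma}\label{l-cycle}
For every fixed $\ell\ge3$, \cn is \NP-complete for the graphs of ordered systems over the directed cycle of length~$\ell$.
\end{lemma}

\begin{proof}
We use Theorem~\ref{t-triangles}. Let $F$ be a tripartite graph with parts $V_1,V_2,V_3$, whose vertices are distinct integers. We may assume that every vertex has equally many neighbours in the two parts not containing it, since this is necessary for a partition into triangles. Then each pair of parts spans the same number $k$ of edges.

Every vertex of our system has a \emph{left} and a \emph{right} value. The cliques $Q_1$, $Q_2$ and $Q_3$ have one vertex for each edge of $F$ from $V_1$ to $V_2$, from $V_2$ to $V_3$ and from $V_3$ to $V_1$, respectively. Its left and right values are the two ends of the edge in that order. For $4\le j\le\ell$, the clique $Q_j$ has one vertex for each $p\in Q_3$, and both of its values equal the right value of $p$. With indices modulo $\ell$, a vertex $p\in Q_j$ is adjacent to $q\in Q_{j+1}$ if and only if the right value of $p$ exceeds the left value of~$q$. Let $G$ be the resulting graph. By our assumption on $F$, the right values in $Q_j$ and the left values in $Q_{j+1}$ form the same multiset for every~$j$.

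Suppose $G$ has a $k$-colouring. Each colour occurs once on each $Q_j$, and the right value of its vertex in $Q_j$ is at most the left value of its vertex in $Q_{j+1}$. Summing over the colours shows that equality always holds. Hence the vertices of each colour in $Q_1,Q_2,Q_3$ are the edges of a triangle, and these triangles partition $E(F)$.

Conversely, suppose $E(F)$ is partitioned into triangles. For each triangle take its three edges, together with the vertices of $Q_4,\dots,Q_\ell$ made for its edge in $Q_3$. This gives a partition of $G$ into $k$ independent sets.
\end{proof}

\begin{lemma}\label{l-two}
\cn is \NP-complete for $(4P_1,\overline{4P_2})$-free graphs and for $(5P_1,\overline{\net})$-free graphs.
\end{lemma}

\begin{proof}
First let $G$ be the graph of an ordered system over the directed cycle of length three. Then $\alpha(G)\le3$. An induced $\overline{4P_2}$ has four disjoint non-edges, any two of which induce a $C_4$. Each non-edge joins two different cliques of the system, so two of the four join the same pair of cliques. This contradicts Lemma~\ref{l-system}(ii).

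Now let $G$ be the graph of an ordered system over the directed cycle of length four. Then $\alpha(G)\le4$. Suppose that $t_1,t_2,t_3,s_1,s_2,s_3$ induce $\overline{\net}$. The cycle of nodes has no triangle, so we may assume that $t_1,t_2\in Q_2$. Each of $s_1,s_2$ is adjacent to exactly one of $t_1,t_2$, and thus lies in $Q_1\cup Q_3$. As $s_1$ and $s_2$ are non-adjacent, one lies in $Q_1$ and the other in $Q_3$. The vertex $t_3$ is adjacent to $s_1$, $s_2$ and $t_1$, which forces $t_3\in Q_2$. Now each $s_i$ has both a neighbour and a non-neighbour in $Q_2$. So the three independent vertices $s_1,s_2,s_3$ lie in the two cliques $Q_1$ and $Q_3$, a contradiction.

The lemma follows from Lemma~\ref{l-cycle} with $\ell=3$ and $\ell=4$.
\end{proof}

\subsection{Proof of Theorem~\ref{t-pairs}}

The next lemma is known from the study of boundary classes; see~\cite{KLMT11}. We include the short argument.

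\begin{lemma}\label{l-T}
If $\overline H\notin\mathcal T$, then \cn is \NP-complete for $(4P_1,H)$-free graphs.
\end{lemma}

\begin{proof}
Let $h=|V(H)|$. {\sc Vertex Cover} is \NP-complete for graphs $F$ of maximum degree at most three~\cite{GJS76}. Let $F'$ be obtained from $F$ by inserting $2h$ new vertices into every edge. This increases the vertex cover number by exactly $h|E(F)|$~\cite{Po74}. As $F'$ is triangle-free, every clique of $L(F')$ consists of edges with a common end. So $L(F')$ is $K_4$-free, and $\theta(L(F'))$ is the vertex cover number of~$F'$.

Any $h$ edges of $F'$ form a forest with at most one vertex of degree three in each component, and the line graph of such a forest is in $\mathcal T$. Hence $L(F')$ is $\overline H$-free. The complement of $L(F')$ is therefore $(4P_1,H)$-free, and its chromatic number is the vertex cover number of~$F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-pairs}]
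In both parts, Lemma~\ref{l-T} allows us to assume that $\overline{H_2}\in\mathcal T$.

(a) By Theorem~\ref{t-four} and Lemma~\ref{l-two}, the problem is \NP-complete unless $\overline{H_2}$ is $(2P_2,\net)$-free. Suppose that it is. Then at most one component of $\overline{H_2}$ has an edge. Both $P_5$ and $T_{0,0,2}$ contain an induced $2P_2$. So this component is a path on at most four vertices, or one of $T_{0,0,0}$, $T_{0,0,1}$ and $T_{0,1,1}$. All of these are induced subgraphs of the bull. Thus $\overline{H_2}$ is an induced subgraph of $\bull+nP_1$ for some $n$, and $H_2$ is an induced subgraph of $\bull\vee K_n$.

(b) By Lemma~\ref{l-two}, the problem is \NP-complete unless $\overline{H_2}$ is $4P_2$-free. In that case at most three components of $\overline{H_2}$ have an edge, and none contains an induced $P_{11}$. Only finitely many connected graphs in $\mathcal T$ are $P_{11}$-free. So deleting the isolated vertices of $\overline{H_2}$, which are the universal vertices of $H_2$, leaves one of finitely many graphs.
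\end{proof}

\begin{corollary}\label{c-large}
Let $H_1$ and $H_2$ each have at least nine vertices. Then \cn is \NP-complete for $(H_1,H_2)$-free graphs, except possibly when one of the two graphs is a forest and the other is an induced subgraph of $\bull\vee K_n$ for some~$n$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t-known}(i) we may assume that $H_1$ is a forest. Then $\alpha(H_1)\ge5$, and Theorem~\ref{t-pairs}(a) applies.
\end{proof}

\section{The Inapproximability Result}\label{s-approx}

We prove Theorem~\ref{t-approx} in two steps. We first pass from dominating sets to clique covers, keeping the degree bounded. We then pass from clique covers to colourings of ordered systems. Each step loses a factor of at most two.

\subsection{Templates of Large Girth}

Both steps use the following form of a classical construction~\cite{Er59,EH66}.

\begin{lemma}\label{l-template}
Let $q,g\ge2$ be integers and let $0<\beta\le1$. For every sufficiently large $n$ there is a set $\mathcal K$ of tuples of distinct elements of $[n]$, each of length between $2$ and $q$, such that
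\begin{enumerate}[(i),nosep]
\item the hypergraph with one edge for each tuple has no cycle of length at most~$g$;
\item if $2\le j\le q$ and $Y_1,\dots,Y_j\subseteq[n]$ are pairwise disjoint sets of size at least $\beta n$, then $\mathcal K$ contains a tuple from $Y_1\times\dots\times Y_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta=1/(2g)$, and choose each tuple of length $j$ independently with probability $n^{1-j+\eta}$. The expected number of chosen tuples containing two given elements is $O(n^{\eta-1})$. Hence the expected number of cycles of length $i$ is $O(n^{i\eta})$, which is $O(\sqrt n)$ for $i\le g$. By Markov's inequality, with probability $1-o(1)$ there are fewer than $n$ cycles of length at most~$g$.

There are at most $q(q+1)^n$ products as in (ii). In each of them the expected number of chosen tuples is at least $\beta^qn^{1+\eta}$. By the Chernoff bound and a union bound, with probability $1-o(1)$ every such product contains more than $n$ chosen tuples. Fix an outcome with both properties, and delete one tuple from each cycle of length at most~$g$.
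\end{proof}

Whenever we apply Lemma~\ref{l-template}, its parameters are constants. The set $\mathcal K$ is then a fixed object, so our reductions are deterministic.

\subsection{From Dominating Sets to Clique Covers}

\begin{lemma}\label{l-step1}
For every $\rho\ge1$ there is an integer $\Delta$ such that, unless $\P=\NP$, no polynomial-time algorithm covers every graph $F$ of maximum degree at most $\Delta$ by at most $\rho\,\theta(F)$ cliques.
\end{lemma}

\begin{proof}
Let $d$ be given by Theorem~\ref{t-dom} for the ratio $2\rho$, and put $q=d+1$. Consider a graph on a vertex set $V$ with maximum degree at most $d$. Isolated vertices belong to every dominating set, so we may assume that there are none. Let $\mathcal S$ be the hypergraph of closed neighbourhoods. Its transversals are the dominating sets, its edges have size between $2$ and $q$, and every vertex lies in at most $q$ edges.

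Put $M=q^4$. Greedily find a map $\kappa\colon V\to[M]$ that is injective on the union of any two intersecting (possibly equal) edges of $\mathcal S$. Apply Lemma~\ref{l-template} with this $q$, with $g=3$ and $\beta=1/(2M)$, to a ground set $[M]\times[N]$, where $N$ is a sufficiently large constant. Define
\[\pi\colon V\times[N]\to[M]\times[N],\qquad \pi(v,a)=(\kappa(v),a).\]
We define a hypergraph $\mathcal S'$ on $V\times[N]$. Its edges are the sets of the form $\{(v,a_v):v\in S\}$, with $S\in\mathcal S$, whose image under $\pi$ is the set of entries of a tuple in $\mathcal K$. Let $F$ be the intersection graph of the edges of $\mathcal S'$. Every vertex of $\mathcal S'$ lies in at most $q|\mathcal K|$ edges, so $F$ has maximum degree at most $\Delta=q^2|\mathcal K|$.

The edges of a cycle of length two or three in $\mathcal S'$ pairwise intersect. So $\pi$ is injective on their union, and maps the cycle to a cycle of $\mathcal K$. Hence $\mathcal S'$ has no such cycle. It follows that pairwise intersecting edges of $\mathcal S'$ have a common vertex. Indeed, two of them meet in exactly one vertex, and a third edge avoiding this vertex would complete a cycle of length three. Thus a cover of $F$ by $m$ cliques yields a transversal of $\mathcal S'$ of size at most $m$, and conversely.

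If $X$ is a transversal of $\mathcal S$, then $X\times[N]$ is a transversal of $\mathcal S'$. Therefore $\theta(F)\le N\tau(\mathcal S)$.

Now let $X'$ be a transversal of $\mathcal S'$, and let $X$ be the set of those $v\in V$ for which $X'$ contains more than half of $\{v\}\times[N]$. Then $|X|\le2|X'|/N$. Suppose that an edge $S\in\mathcal S$ avoids $X$. The sets
\[Y_v=\pi\bigl((\{v\}\times[N])\setminus X'\bigr),\qquad v\in S,\]
are pairwise disjoint and have size at least $N/2=\beta MN$. By Lemma~\ref{l-template}(ii) they give an edge of $\mathcal S'$ avoiding $X'$, a contradiction. So $X$ is a transversal of~$\mathcal S$.

Consequently, a cover of $F$ by at most $\rho\,\theta(F)$ cliques yields, in polynomial time, a dominating set of size at most $2\rho\,\tau(\mathcal S)$. The lemma follows from the choice of~$d$.
\end{proof}

\subsection{From Clique Covers to Square-Free Graphs}

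\begin{lemma}\label{l-step2}
For all integers $\Delta\ge1$ and $s\ge4$ there is an integer $r$ with the following property. From a graph $F$ of maximum degree at most $\Delta$ one can construct in polynomial time a $(C_4,\dots,C_s,rP_1)$-free graph $G$ such that
\begin{enumerate}[(i),nosep]
\item $\chi(G)\le\theta(F)$, and
\item every $k$-colouring of $G$ can be converted in polynomial time into a cover of $F$ by at most $2k$ cliques.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the vertices of $F$ be distinct integers, and put $M=\Delta^2+1$. Greedily partition $V(F)$ into possibly empty sets $V_1,\dots,V_M$ so that two vertices at distance at most two lie in different sets. Then each $V_i$ is independent, and the edges between any two of the sets form a matching.

For $i,j\in[M]$ and $x\in V_i\cup V_j$, let $\varphi_{ij}(x)$ be the least vertex in the component of $F[V_i\cup V_j]$ containing~$x$. These components are single vertices or single edges. So, for distinct $x\in V_i$ and $y\in V_j$,
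\begin{equation}\label{e-phi}
\varphi_{ij}(x)=\varphi_{ij}(y)\quad\text{if and only if}\quad xy\in E(F).
\end{equation}
Note that $\varphi_{ij}=\varphi_{ji}$ and $\varphi_{ii}(x)=x$.

Apply Lemma~\ref{l-template} with $q=2$, $g=s$ and $\beta=1/(3M^2)$ to a ground set $[M]\times[N]$, where $N$ is a sufficiently large constant multiple of $3M$. Put $b=N/(3M)=\beta MN$. We obtain an oriented graph $D$ on $[M]\times[N]$ whose underlying graph has no cycle of length at most $s$, and which has the following property.
\begin{center}
$(\ast)$ \emph{If $Y$ and $Y'$ are disjoint sets of at least $b$ nodes, then some arc goes from $Y$ to $Y'$.}
\end{center}

We define an ordered system over $D$. For a node $(i,a)$ let $Q_{(i,a)}=V_i\times\{a\}$. We call $(x,a)$ a \emph{copy} of~$x$. For an arc $e$ from $(i,a)$ to $(j,a')$, the function $f_e$ takes the value $\varphi_{ij}(x)$ on a copy of~$x$. Let $G$ be the graph of this system, and put $r=MN+1$. By Lemma~\ref{l-system}, $G$ is $(C_4,\dots,C_s,rP_1)$-free.

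A clique $C$ of $F$ has at most one vertex in each $V_i$. By~\eqref{e-phi}, the set $C\times[N]$ is independent in $G$. This proves~(i).

To prove (ii), let $I$ be an independent set of $G$. Distinct vertices of $I$ belong to distinct nodes. Call a vertex $x\in V(F)$ \emph{heavy for $I$} if $I$ contains at least $b$ copies of~$x$.

\begin{claim}\label{c-heavy}
The vertices that are heavy for $I$ form a clique in $F$.
\end{claim}

\noindent{\bf Proof of Claim~\ref{c-heavy}.}
Suppose that $x\in V_i$ and $y\in V_j$ are distinct, heavy and non-adjacent; we allow $i=j$. By~\eqref{e-phi} we may assume that $\varphi_{ij}(x)>\varphi_{ij}(y)$. By $(\ast)$, some arc goes from the node of a copy of $x$ in $I$ to the node of a copy of $y$ in $I$. These two copies are adjacent in $G$, a contradiction. \e

\begin{claim}\label{c-light}
Fewer than $N$ vertices of $I$ are copies of vertices that are not heavy for $I$.
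\end{claim}

\noindent{\bf Proof of Claim~\ref{c-light}.}
Otherwise, since $N=3bM$, there is an index $i$ such that $I$ contains $3b$ copies of non-heavy vertices of $V_i$. List them as $(x_1,a_1),\dots,(x_{3b},a_{3b})$ with $x_1\le\dots\le x_{3b}$. No integer occurs $b$ times among the $x_m$, so $x_b<x_{2b+1}$. By $(\ast)$, some arc goes from the node of one of the last $b$ copies to the node of one of the first $b$ copies. As $\varphi_{ii}$ is the identity, these two copies are adjacent in $G$, a contradiction. \e

\medskip
Now consider a $k$-colouring of $G$. By Claim~\ref{c-heavy}, its colour classes give $k$ cliques of $F$. If a vertex of $F$ lies in none of these cliques, then each of its $N$ copies is counted in Claim~\ref{c-light} for the colour class containing that copy. Hence there are at most $k$ such vertices. Adding each of them as a clique of size one proves~(ii).
\end{proof}

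\begin{proof}[Proof of Theorem~\ref{t-approx}]
Take $\Delta$ from Lemma~\ref{l-step1} for the ratio $2\rho$, and take $r$ from Lemma~\ref{l-step2} for $\Delta$ and~$s$. Given a graph $F$ of maximum degree at most $\Delta$, construct the graph $G$ of Lemma~\ref{l-step2}. A colouring of $G$ with at most $\rho\,\chi(G)$ colours yields a cover of $F$ by at most $2\rho\,\chi(G)\le2\rho\,\theta(F)$ cliques. So such a colouring cannot always be found in polynomial time unless $\P=\NP$. The last statement of the theorem holds because $P_{2r-1}$ contains an induced $rP_1$.
\end{proof}

\section{Conclusions}\label{s-con}

A forest with no induced claw is a linear forest. Theorems~\ref{t-known}, \ref{t-ghp} and~\ref{t-four} therefore combine into the following classification.

\begin{theorem}\label{t-summary}
Let $H$ be a graph. \cn for $(C_4,H)$-free graphs is solvable in polynomial time if $H$ is an induced subgraph of $P_6$. It is \NP-complete if $H$ is not a linear forest or $\alpha(H)\ge5$.
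\end{theorem}

Exactly $23$ graphs are not covered by Theorem~\ref{t-summary}. Three of them have independence number three, namely $P_1+2P_2$, $3P_2$ and $P_2+P_4$. The others are the twenty linear forests with independence number four:
\begin{itemize}[nosep]
\item $aP_1+(4-a)P_2$ for $0\le a\le4$;
\item $aP_1+(2-a)P_2+P_j$ for $0\le a\le2$ and $j\in\{3,4\}$;
\item $2P_3$, $P_3+P_4$ and $2P_4$;
\item $P_i+P_j$ for $i\in\{1,2\}$ and $j\in\{5,6\}$;
\item $P_7$ and $P_8$.
\end{itemize}
Among the classes of $(C_s,rP_1)$-free graphs, only $(s,r)=(4,4)$ is not decided by these results. Indeed, for $s=3$ the class is finite by Ramsey's theorem, for $r\le3$ colouring is a matching problem, and all other pairs are covered by Theorem~\ref{t-known}(iii) or Theorem~\ref{t-four}.

We end with two questions. First, is \cn tractable for $(rP_1,\bull\vee K_n)$-free graphs for all fixed $r$ and~$n$? By Theorem~\ref{t-pairs}(a), a positive answer would classify \cn for $(rP_1,H)$-free graphs for every $H$ and every $r\ge5$. Second, how fast does the best approximation ratio for $(C_4,rP_1)$-free graphs grow? It is at most $1+\ln r$, and Theorem~\ref{t-approx} shows that it is unbounded unless $\P=\NP$.

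\end{document}
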